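\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\title{The minimal cost of measuring a fluctuating system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A measurement of a thermal fluctuation dissipates work if it is fast,
because the device lags, and if it is slow, because the system moves on.
We minimize this work over devices and over protocols of any duration,
given the ratio $\eps$ of the relaxation times of device and system.
For a particle in a box and for a symmetric two-level system, an amount
$I$ of information costs at least $kTI(\sqrt{1+\eps}+\sqrt\eps)^2$
whenever $\eps\le1/8$, and the factor is optimal. For the two-level
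system we also obtain the exact cost of every accuracy at every $\eps$.
For general systems and measurements we determine the minimal excess
work to leading order in $\eps$.
\end{abstract}

\section{Introduction}

Szilard's engine converts knowledge of a thermal fluctuation into work
\cite{szilard}. A measurement yielding a mutual information $I$ allows
up to $kTI$ to be extracted in a cycle, where $T$ is the temperature and
$k$ is Boltzmann's constant \cite{su08}. Sagawa and Ueda showed that
operating and resetting the device costs at least as much \cite{su09}:
\begin{equation}\label{eq:su}
W_{\rm tot}\ge kTI.
\end{equation}

Granger and Kantz objected that a fluctuation does not wait to be
recorded reversibly \cite{gk}. They coupled the device suddenly to the
system and found
\begin{equation}\label{eq:gk}
W_{\rm tot}=kT(I+\Sigma_{\rm GK}),\qquad
\Sigma_{\rm GK}=\sum_{x,y}p(x)p(y)\log\frac{p(y)}{p(y|x)},
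\end{equation}
where $x$ and $y$ are the states of system and device. This is the cost
of one particular protocol. Optimal protocols of fixed duration have
since been found \cite{nagase,kamijima,final}, but for a system that is
frozen or under external control. Their excess over (\ref{eq:su})
disappears when the duration grows. These results leave open how much
excess work is unavoidable when the system keeps fluctuating.

Our purpose is to answer this question. Let $\tau_S$ be the relaxation
time of the system, let $\tau_M$ be a lower bound on the relaxation
times of the device, and put $\eps=\tau_M/\tau_S$. For Szilard's
particle in a box and for the two-level system of \cite{gk}, we prove
\begin{equation}\label{eq:main}
W_{\rm tot}\ \ge\ kTI\left(\sqrt{1+\eps}+\sqrt\eps\right)^2,
\qquad 0<\eps\le\tfrac18 .
\end{equation}
This holds for any number of device states, any duration and any
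distance from equilibrium. At each such $\eps$ the factor cannot be
increased. We also find the minimal cost of a \emph{prescribed}
measurement, exactly for the two-level system and to leading order in
general. In place of $\Sigma_{\rm GK}$ we obtain a term of order
$\sqrt\eps$.

\section{Modeling a device with a finite relaxation time}

The system $S$ is a stationary Markov process with generator $L$, in
detailed balance with its equilibrium distribution $p(x)$. Averages over
$p(x)$ are written $\av{\cdot}$. Either $S$ is an irreducible jump
process with finitely many states, or it is an overdamped particle with
diffusion constant $D$ in a smooth potential, inside a smooth, bounded,
connected container with reflecting walls. The smallest nonzero
eigenvalue of $-L$ is $1/\tau_S$.

The device $M$ has any finite number of states $y$. As in \cite{gk}, it
is driven by $S$ through its energies $E_t(y|x)$ and does not act back
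on $S$. Its rates $w_{y\to y'}(x,t)$ obey detailed balance with respect
to the canonical distribution $q_y\propto\exp(-E_t(y|x)/kT)$. Energies
and rates are bounded, piecewise continuous in $t$ and, for a particle,
smooth in $x$. The only further restriction is that \emph{for all $x$
and $t$, the eigenvalues of the rate matrix lie in $[-1/\tau_M,0]$}. The
simplest example is the heat-bath device, $w_{y\to y'}=q_{y'}/\tau_M$.

By detailed balance of $S$, the conditional probabilities
$f_y(x,t)=p_t(y|x)$ satisfy
\begin{equation}\label{eq:motion}
\partial_tf_y=Lf_y+u_y,\qquad
u_y=\sum_{y'}(f_{y'}w_{y'\to y}-f_yw_{y\to y'}).
\end{equation}
A heat-bath device follows a prescribed path $f$ if we choose
\begin{equation}\label{eq:inverse}
q_y=f_y+\tau_M(\partial_t-L)f_y ,
\end{equation}
provided these numbers are positive. The entropy production rate has two
nonnegative parts \cite{he},
\begin{equation}
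\sigma_M=-\sum_y\Big\langle u_y\log\frac{f_y}{q_y}\Big\rangle,\qquad
\sigma_S=\sum_y\cF[f_y],\qquad \cF[f]=-\av{(Lf)\log f}.
\end{equation}
For a particle, $\cF[f]=D\av{|\nabla f|^2/f}$. For a jump process,
$\cF[f]$ is a positive combination of the terms
$(f(x)-f(x'))\log(f(x)/f(x'))$. In both cases $\cF$ is convex, lower
semicontinuous in $L^2$ and homogeneous of degree one, hence
subadditive. The information $I=\sum_y\av{f_y\log(f_y/\av{f_y})}$
evolves as
\begin{equation}\label{eq:idot}
\dot I=\sum_y\Big\langle u_y\log\frac{f_y}{\av{f_y}}\Big\rangle-\sigma_S .
\end{equation}

The cycle is that of \cite{gk}, except that the contact is arbitrary:
\begin{enumerate}
\item $M$ starts in equilibrium and independent of $S$.
\item For $0<t<t_f$, any protocol is applied. The information obtained
is $I=I(t_f)$.
\item The energies and rates are made independent of $x$, and $M$ is
returned to its initial state.
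\end{enumerate}
The device absorbs heat at the rate $\sum_y\av{u_yE_t(y|x)}$. Every
other change of its energy is work, including the changes caused by the
motion of $x$. By (\ref{eq:motion}), the free energy
$\Phi=\sum_y\av{f_y(E_t(y|x)+kT\log f_y)}$ then obeys
$\dot\Phi=\dot W-kT(\sigma_M+\sigma_S)$. Just after the separation,
$\Phi$ equals $kTI$ plus the nonequilibrium free energy of $M$ alone.
The reset costs at least the change of the latter, with equality in the
reversible limit \cite{evdb}. With the best reset,
\begin{equation}\label{eq:work}
W_{\rm tot}=kT(I+\Sigma),\qquad
\Sigma=\int_0^{t_f}(\sigma_M+\sigma_S)\,dt .
\end{equation}
It remains to minimize $\Sigma$. Minimal costs are understood as infima.

To treat all devices at once, we introduce
\begin{equation}
h(\varphi)=\sup_{r>-1}\,[\varphi r-r\log(1+r)]
=\tfrac14\varphi^2+O(\varphi^3).
\end{equation}
Writing the maximizer as $r=1/b-1$ with $b>0$, we have
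\begin{equation}\label{eq:param}
\varphi=1-b-\log b,\qquad h=\frac{(1-b)^2}{b},\qquad h'=\frac1b-1 .
\end{equation}
We claim that for all bounded functions $\varphi_y(x)$,
\begin{equation}\label{eq:key}
\sum_y\av{\varphi_yu_y}\le\sigma_M
+\frac1{\tau_M}\sum_y\av{f_y\,h(\varphi_y)} .
\end{equation}
Fix $x$. Let $C_{yy'}=q_yw_{y\to y'}=C_{y'y}$, $\rho_y=f_y/q_y$ and
$a_y=\varphi_y+\log\rho_y$, so that
\[
\sum_yu_ya_y=\sum_{y<y'}C_{yy'}(\rho_y-\rho_{y'})(a_{y'}-a_y).
\]
Define $b_y$ from $\varphi_y$ by (\ref{eq:param}), and put
$\alpha_y=\sqrt{\rho_y/b_y}$ and $\gamma_y=\alpha_y(1-b_y)$. Then
$a_y=1-b_y+2\log\alpha_y$. For any two states, labeled 1 and 2,
expanding both sides gives
\begin{multline*}
(\gamma_1-\gamma_2)^2-(\rho_1-\rho_2)(a_2-a_1)\\
=(1+b_1b_2)(\alpha_1-\alpha_2)^2
+2b_1\alpha_1d(\alpha_1,\alpha_2)+2b_2\alpha_2d(\alpha_2,\alpha_1),
\end{multline*}
where $d(\alpha,\beta)=\alpha\log(\alpha/\beta)-\alpha+\beta\ge0$.
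Therefore
\[
\sum_yu_ya_y\le\sum_{y<y'}C_{yy'}(\gamma_y-\gamma_{y'})^2
\le\frac1{\tau_M}\sum_yq_y\gamma_y^2
=\frac1{\tau_M}\sum_yf_yh(\varphi_y).
\]
The second step is the restriction on the eigenvalues. Averaging over
$x$ proves (\ref{eq:key}).

The outcome $z$ that is read off may be any function of $y$. Summing
$f_y$ and $u_y$ over the states with outcome $z$ defines $f_z$ and
$u_z$. Equations (\ref{eq:motion}) and (\ref{eq:key}) hold for these
sums, and subadditivity gives $\sigma_S\ge\sum_z\cF[f_z]$.

\section{Measuring the state of a two-level system}

We begin with the example of \cite{gk}. The state $x\in\{1,2\}$ flips at
the rate $1/(2\tau_S)$ in both directions, so that
\[
\cF[f]=\frac{f(1)-f(2)}{4\tau_S}\log\frac{f(1)}{f(2)} .
\]
The outcome $z\in\{1,2\}$ is required to equal $x$ at time $t_f$ with
probability $p>1/2$. The device need not be symmetric or have two
states.

Let $(1+m)/2$ be the probability that $z=x$ at time $t$, so that
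$m(0)=0$. Define $n(t)$ by $\av{u_{z=x}(x)}=(n-m)/(2\tau_M)$. Then
(\ref{eq:motion}) gives
\begin{equation}\label{eq:mdot}
\tau_M\dot m=n-(1+\eps)m .
\end{equation}
Since $\cF$ is subadditive and symmetric in $f(1)$ and $f(2)$,
\begin{equation}\label{eq:two1}
\sigma_S\ge\cF[(1+m,1-m)]=\frac{m\artanh m}{\tau_S}.
\end{equation}
In (\ref{eq:key}), take $\varphi=\varphi_+$ if $z=x$ and
$\varphi=\varphi_-$ otherwise. Optimizing over $\varphi_\pm$ inverts the
Legendre transform defining $h$, at the points $r_\pm$ given by
$1+r_\pm=(1\pm n)/(1\pm m)$. It follows that $|n|<1$ and
\begin{equation}\label{eq:two2}
\sigma_M\ge\frac{(n-m)(\artanh n-\artanh m)}{\tau_M}.
\end{equation}

By (\ref{eq:mdot}), $m$ always stays below $1/(1+\eps)$. For
$0<m<1/(1+\eps)$ put
\begin{equation}\label{eq:g}
g(m)=\min_{(1+\eps)m<n<1}
\frac{\eps m\artanh m+(n-m)(\artanh n-\artanh m)}{n-(1+\eps)m},
\end{equation}
and put $g=0$ for $m\le0$. Equations (\ref{eq:mdot})--(\ref{eq:two2})
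give $\sigma_M+\sigma_S\ge g(m)\dot m$, the case $\dot m\le0$ being
trivial. Hence $\Sigma\ge\int_0^{2p-1}g\,dm$.

Conversely, take the two-state heat-bath device in which the level $y=x$
lies $2kT\artanh n$ below the other, starting from equal populations.
For this device (\ref{eq:two1}) and (\ref{eq:two2}) are equalities. The
ratio in (\ref{eq:g}) has a strictly convex numerator and diverges at
both ends of the interval. Its minimizer $n_*(m)$ is thus unique and
continuous. Hold $n=1/2$ until $m$ reaches a small value $m_0$, which
costs $O(m_0)$. Then follow $n=n_*(m)$, which reaches $2p-1$ in finite
time. Letting $m_0\to0$, we obtain for every $\eps$
\begin{equation}\label{eq:twoexact}
\Sigma_{\min}(p)=\int_0^{2p-1}g(m)\,dm,\qquad
\frac12<p<\frac{2+\eps}{2+2\eps}.
\end{equation}
No device reaches a larger $p$.

For a fast device, substitute $n=m+\sqrt\eps\,v$. The ratio in
(\ref{eq:g}) is unimodal in $v$, and after division by $\sqrt\eps$ it
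tends to $(m\artanh m)/v+v/(1-m^2)$. The minima therefore converge, and
the choice $v=m$ dominates the integrand. At fixed $p<1$,
\begin{equation}
\Sigma_{\min}(p)=2\sqrt\eps\int_0^{2p-1}
\sqrt{\frac{m\artanh m}{1-m^2}}\,dm+o(\sqrt\eps).
\end{equation}
The integral stays finite as $p\to1$. In contrast, the sudden contact
costs $\Sigma_{\rm GK}=-\frac12\log[4p(1-p)]$, which is independent of
$\eps$ and diverges as $p\to1$.

\section{Measuring the position of a particle in a box}

We now prove (\ref{eq:main}). The particle diffuses freely in an
interval, which we scale to $[0,\pi]$, so that
$\tau_S\cF[f]=\av{f'^2/f}$. The device may record any feature of the
position. We will show that for $0<c\le1$ and every positive $f$ with
$\av f=1$,
\begin{equation}\label{eq:func}
\av{f\,h(c\log f)}\le\frac{c^2}{4}\,\tau_S\cF[f].
\end{equation}

Let us first see how (\ref{eq:main}) follows. Insert
$\varphi_y=c\log(f_y/\av{f_y})$ in (\ref{eq:key}), use (\ref{eq:idot}),
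and apply (\ref{eq:func}) to each $f_y/\av{f_y}$. This gives
\[
c(\dot I+\sigma_S)\le\sigma_M+\frac{c^2}{4\eps}\sigma_S .
\]
Choose $c=2\eps+2\sqrt{\eps+\eps^2}$, the positive root of
$c^2=4\eps(1+c)$. It satisfies $c\le1$ exactly when $\eps\le1/8$. Then
at every instant
\begin{equation}\label{eq:rate}
\sigma_M+\sigma_S\ge c\,\dot I .
\end{equation}
Hence $\Sigma\ge cI$. Since $1+c=(\sqrt{1+\eps}+\sqrt\eps)^2$, this is
(\ref{eq:main}).

To prove (\ref{eq:func}), we introduce
\[
G(f)=(f-1)^2\left(1+\frac c2\,\frac{f-1}{f+1}\right)
\]
and establish in turn
\begin{align}
f\,h(c\log f)&\le\tfrac14c^2G(f)&&\text{for all numbers } f>0,
\label{eq:point}\\
\av{G(f)}&\le\tau_S\cF[f]&&\text{whenever }\av f=1.\label{eq:sob}
\end{align}

For (\ref{eq:point}), let
$H(\varphi)=\sinh^2(\varphi/2)[1+\frac12\tanh(\varphi/2)]$. With
$\xi=\exp\varphi$,
\begin{gather*}
H=\frac{(\xi-1)^2(3\xi+1)}{8\xi(\xi+1)},\qquad
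H'=\frac{(\xi-1)(3\xi^3+9\xi^2+3\xi+1)}{8\xi(\xi+1)^2},\\
H'^2-HH'-H=\frac{(\xi-1)^4(5\xi^2+4\xi+1)}{32\xi^2(\xi+1)^4}\ge0 .
\end{gather*}
On each half-line, $h$ increases from $0$ to $\infty$ with $|\varphi|$.
We can thus define $\tilde\varphi(\varphi)$, of the same sign as
$\varphi$, by $h(\tilde\varphi)=H(\varphi)$. By (\ref{eq:param}),
$h'(\tilde\varphi)$ is the root of $r^2-Hr-H=0$ that has the sign of
$\varphi$. Since $H'$ also has this sign, the last display gives
$d\tilde\varphi/d\varphi=H'/h'(\tilde\varphi)\ge1$ for $\varphi\ne0$.
So $|\tilde\varphi|\ge|\varphi|$, and $h\le H$.

With $s=\frac12\log f$, it now suffices to check that
\[
H(2cs)\le c^2\sinh^2s\,\Big(1+\frac c2\tanh s\Big).
\]
For all $s$ we have $\sinh^2cs\le c^2\sinh^2s$. For $s<0$ we also have
$\tanh cs\le c\tanh s$, which settles this case. For $s>0$ we use that
$\sinh^3s/(s^3\cosh s)$ increases. Indeed, its logarithmic derivative
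has the sign of $s\cosh2s+2s-\frac32\sinh2s$, whose Taylor coefficients
are nonnegative. This proves (\ref{eq:point}).

For (\ref{eq:sob}), write $f=\psi^2$ and minimize
$J=4\av{\psi'^2}-\av{G(\psi^2)}$ over $\psi\in H^1(0,\pi)$ with
$\av{\psi^2}=1$. We have $0\le G\le\frac32(f-1)^2$ and
$\av{\psi^4}\le\max\psi^2\le1+2\pi\av{\psi'^2}^{1/2}$. A minimizing
sequence is thus bounded in $H^1$ and has a uniformly convergent
subsequence. Hence a minimizer $\psi\ge0$ exists. It solves
\begin{equation}\label{eq:el}
4\psi''+[G'(\psi^2)+\mu]\psi=0,\qquad\psi'(0)=\psi'(\pi)=0,
\end{equation}
for some constant $\mu$. It is positive, since at a zero $\psi'$ would
vanish too. If $\psi$ is constant, then $\min J=0$, as desired.

Suppose that it is not constant. Then $\psi''(0)\ne0$, and $\psi'$ has a
first positive zero $x_1\le\pi$. A solution of (\ref{eq:el}) is
symmetric about each zero of $\psi'$. So $\pi$ is a multiple of $x_1$,
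and $f$ has mean 1 on $[0,x_1]$. On this interval $f$ runs monotonically
between two values $f_-<f_+$. Equation (\ref{eq:el}) conserves
$f'^2/f+G(f)+\mu f$, and $G$ differs from $(1+c/2)f^2-4c/(1+f)$ by an
affine function. Therefore
\[
\frac{f'^2}{f}=(f-f_-)(f_+-f)\,Q,\qquad
Q=1+\frac c2-\frac{4c}{(1+f_-)(1+f_+)(1+f)},
\]
and $Q>0$ for $f_-<f<f_+$.

Let $d\nu=df/[\pi\sqrt{(f-f_-)(f_+-f)}]$ be the arcsine probability
measure, so that $dx=\pi\,d\nu/\sqrt{fQ}$. Put $\kappa=3c/4$ and
$v=(f-1)/(f+1)$. Because $f$ has mean 1,
\begin{equation}\label{eq:period}
x_1=\int_0^{x_1}\frac{1-\kappa+(1+\kappa)f}{2}\,dx
=\pi\int\sqrt{\frac AQ}\,d\nu,\qquad A=\frac{(1+\kappa v)^2}{1-v^2}.
\end{equation}
We bound $A$ from below and the mean of $Q$ from above. First,
$A=1-\kappa^2+(\kappa+v)^2/(1-v^2)\ge7/16$, and so
\[
A-\Big(1+\frac{cv}2\Big)^3
=v^2\Big[A-\kappa^2\Big(\frac13+\frac{8\kappa v}{27}\Big)\Big]
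\ge v^2\Big[\frac7{16}-\frac5{16}\Big].
\]
Thus $\int A^{1/3}d\nu>1+c\bar v/2$, where $\bar v=\int v\,d\nu$.
Second,
\[
\frac{1-\bar v}2=\int\frac{d\nu}{1+f}=\frac1{\sqrt{(1+f_-)(1+f_+)}} .
\]
Using Bernoulli's inequality twice, we get
\[
\int Q\,d\nu=1+\frac c2\big[1-(1-\bar v)^3\big]
\le1+\frac{3c\bar v}2\le\Big(1+\frac{c\bar v}2\Big)^3 .
\]
H\"older's inequality applied to (\ref{eq:period}) now yields
\[
\Big(\frac{x_1}\pi\Big)^2\ge
\frac{\big(\int A^{1/3}d\nu\big)^3}{\int Q\,d\nu}>1,
\]
which contradicts $x_1\le\pi$. This completes the proof of
(\ref{eq:main}) for the box.

The system entered only through (\ref{eq:sob}). For the two-level
system, $f$ takes the values $1\pm m$, and
$\av{G(f)}\le m^2\le m\artanh m=\tau_S\cF[f]$. So (\ref{eq:main}) holds
there as well.

Finally, we show that the factor is optimal for both systems. Let
$Le_1=-e_1/\tau_S$ and $\av{e_1^2}=1$. For small $\delta$, equation
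(\ref{eq:inverse}) lets a two-state device follow
\[
f_{1,2}=\frac{1\pm\delta\,a(t)e_1(x)}2,\qquad
a(t)=\frac{\sinh\Omega t}{\sinh\Omega t_f},\qquad
\Omega=\frac{\sqrt{\eps+\eps^2}}{\tau_M}.
\]
Up to terms $O(\delta^3)$ at fixed $t_f$, we have $I=\delta^2/2$ and
\[
\Sigma=\delta^2\int_0^{t_f}\Big[\tau_M\Big(\dot a+\frac a{\tau_S}\Big)^2
+\frac{a^2}{\tau_S}\Big]dt
=\delta^2\Big[\eps+\sqrt{\eps+\eps^2}\,\coth\Omega t_f\Big].
\]
Letting $\delta\to0$ and then $t_f\to\infty$ gives $\Sigma/I\to c$. For
small $\eps$, the coupling rises over a time
$1/\Omega\simeq\sqrt{\tau_M\tau_S}$, which is long for the device and
short for the system.

\section{Generalization}

For any system satisfying (\ref{eq:sob}) with some time $\tau_*$ in
place of $\tau_S$, the bound (\ref{eq:main}) holds with
$\eps=\tau_M/\tau_*$, though it need not be optimal. For a jump process,
$\cF[f]\ge-\av{fLf}/\max f$ and $\max f\le1/\min p$ show that
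$\tau_*=3\tau_S/(2\min p)$ works. For a particle in a potential on an
interval, the change of variable $x\mapsto\pi\int^xp$ shows that
$\tau_*=1/(\pi^2D\min p^2)$ works.

For a fast device we can say more. Let $S$ be any of the systems of
section 2. Prescribe the whole measurement, that is, the final
probabilities $K_z(x)=p(z|x)>0$ of $N$ outcomes. For a particle, $K_z$
is taken smooth with zero normal derivative at the walls. We will show
that
\begin{equation}\label{eq:limit}
\lim_{\tau_M\to0}\frac{\Sigma_{\min}[K]}{\sqrt{\tau_M}}=\cC[K]
:=\inf_f\int_{-\infty}^0\sum_z\Big[
\Big\langle\frac{(\partial_sf_z)^2}{f_z}\Big\rangle+\cF[f_z]\Big]ds .
\end{equation}
The infimum runs over paths of conditional distributions that are
locally absolutely continuous in $L^2$ and end at $f(0)=K$. We call the
integral the action. It is convex in $f$. It is finite for a linear
interpolation from $\av K$ to $K$.

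For the lower bound, take a sequence of devices and protocols with
$\tau_M\to0$ and $\Sigma/\sqrt{\tau_M}\to B<\infty$. Use the time
$s=(t-t_f)/\sqrt{\tau_M}$, and extend each path to the past by its
initial value. Since $0\le f_z\le1$, along a subsequence the paths
converge weakly in $L^2_{\rm loc}$ to a limit $f$, and
$\int\sigma_M\,ds$ converges to a number $B_M$. Convexity and lower
semicontinuity give $\int\sum_z\cF[f_z]\,ds\le B-B_M$.

Let $\chi_z(x,s)$ be a finite combination of eigenfunctions of $L$, with
smooth coefficients that vanish for large negative $s$. Insert
$\varphi_z=\sqrt{\tau_M}\chi_z$ in (\ref{eq:key}), and note that
\[
\av{\varphi_zu_z}=\av{\chi_z\partial_sf_z}-\sqrt{\tau_M}\av{f_zL\chi_z}.
\]
Integrating by parts in $s$ and passing to the limit gives
\[
\sum_z\Big[\av{\chi_z(0)K_z}-\int\av{f_z\partial_s\chi_z}\,ds\Big]
\le B_M+\frac14\sum_z\int\av{f_z\chi_z^2}\,ds .
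\]
Rescaling $\chi$ shows that the left side is a linear form of norm at
most $\sqrt{B_M}$ in the $L^2$ space with weight $f$. By the Riesz
theorem it equals $\sum_z\int\av{f_zV_z\chi_z}ds$ for some $V$ with
$\sum_z\int\av{f_zV_z^2}ds\le B_M$. This says that
$\partial_sf_z=f_zV_z$ and $f(0)=K$. The action of $f$ is therefore at
most $B$, and $B\ge\cC[K]$.

For the upper bound, call a path regular if it starts at a finite time
from a distribution independent of $x$, is bounded away from zero, and
has bounded, piecewise smooth $\partial_sf$ and $Lf$. For small
$\tau_M$, equation (\ref{eq:inverse}) realizes such a path with
$q_z=f_z+\sqrt{\tau_M}\,\partial_sf_z-\tau_MLf_z$. Then
\[
\sigma_M=\frac1{\tau_M}\sum_z\Big\langle(q_z-f_z)\log\frac{q_z}{f_z}
\Big\rangle
=\sum_z\Big\langle\frac{(\partial_sf_z)^2}{f_z}\Big\rangle
+O(\sqrt{\tau_M}),
\]
so $\Sigma/\sqrt{\tau_M}$ tends to the action. Any path of finite action
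can be made regular at arbitrarily small extra cost, in four steps:
\begin{enumerate}
\item Replace $f$ by $(1-\eta)f+\eta/N$. By convexity the action does
not increase. On functions with values in $[\eta/N,1]$, $\cF$ is
comparable to the Dirichlet form $-\av{fLf}$ and is continuous in the
form norm.
\item Since the action is finite, there are times at which the Dirichlet
forms, and hence the variances, of all $f_z$ are arbitrarily small.
Replace the path before such a time by a linear interpolation of unit
duration from $\av{f_z}$. Its action is arbitrarily small.
\item Extend the path by constants for a short time at both ends,
mollify in $s$, and apply $\exp(\eta'L)$. The result is regular. As the
extension and the smoothing shrink, the action and the endpoint converge
to their previous values.
\item Join the endpoint to $K$ linearly in a time $\eta$. Their $L^2$
distance is $O(\eta)$ and $K$ is bounded below, so this costs $O(\eta)$.
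\end{enumerate}
This proves (\ref{eq:limit}).

For a binary measurement on a Brownian particle, in any potential and
any dimension, the infimum is explicit. On regular paths write
$f_1=\sin^2\theta$ and $f_2=\cos^2\theta$, with $0<\theta<\pi/2$. The
action becomes $4\int\av{(\partial_s\theta)^2+D|\nabla\theta|^2}ds$.
Expand $\theta$ in orthonormal eigenfunctions $e_j$ of $-L$, with
eigenvalues $\lambda_j$. Each mode satisfies
\[
\int_{-\infty}^0\big[(\partial_s\theta_j)^2+\lambda_j\theta_j^2\big]ds
\ge\sqrt{\lambda_j}\,\theta_j(0)^2 ,
\]
with equality for $\theta(s)=\exp(s\sqrt{-L})\,\theta(0)$. This operator
is an average of the Markov operators $\exp(tL)$ \cite{st}, so
$\theta(s)$ stays within the range of $\theta(0)$ and the path is
admissible. Hence
\begin{equation}\label{eq:root}
\Sigma_{\min}[K]=4\sqrt{\tau_M}\,\av{\theta\sqrt{-L}\,\theta}
+o(\sqrt{\tau_M}),\qquad\theta=\arcsin\sqrt{K_1}.
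\end{equation}
Each mode is charged in proportion to the square root of its relaxation
rate. In the box, $\sqrt{\lambda_j}\propto j$, while a step at the
center has $|\theta_j|\propto1/j$ for odd $j$. The coefficient in
(\ref{eq:root}) thus diverges as the measurement approaches Szilard's
sharp distinction between left and right.

In the general case, $\cF[f]\ge-4\av{\sqrt f\,L\sqrt f}$. The same
argument applied to $\sqrt{f_z}$ then gives
$\cC[K]\ge4\sum_z\av{\sqrt{K_z}\sqrt{-L}\sqrt{K_z}}$. So $\cC[K]>0$ for
every measurement that yields information.

\section{Relation to Landauer's principle}

In the account of Landauer and Bennett, information can be acquired
reversibly and is paid for when the memory is reset
\cite{landauer,bennett}. That payment corresponds to the term $kTI$ in
(\ref{eq:work}), and ideal feedback recovers it. The term $kT\Sigma$
cannot be recovered. By (\ref{eq:main}), a Szilard engine returns at
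most a fraction $(\sqrt{1+\eps}-\sqrt\eps)^2$ of the work spent on its
device. Even a device a hundred times faster than the particle loses
about 18\%.

The idea that the motion of $S$ rules out Bennett's reversible
measurement, and the model of a device driven by $S$, are due to Granger
and Kantz \cite{gk}. Our results confirm the idea, and they show that
the sudden contact overestimates the necessary excess by a factor of
order $\eps^{-1/2}$.

Each of the two parts of $\Sigma$ has been studied before. Nagase and
Sagawa minimized $\int\sigma_M\,dt$ at given $I$ and $t_f$, with the
transitions of $S$ switched off and the mean activity or mobility fixed
\cite{nagase}. Langevin counterparts were obtained in
\cite{kamijima,final}. These bounds vanish as $t_f\to\infty$. The rate
$\sigma_S$ appears as the nonpredictive information of Still et al.\
\cite{still} and as the learning rate of a sensor \cite{bhs}. Its
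integral vanishes as $t_f\to0$. Equation (\ref{eq:rate}) bounds the sum
by a total time derivative, which is why the duration drops out.

Some of our tools also have precedents. The first term of the action in
(\ref{eq:limit}) is the Fisher metric of thermodynamic length
\cite{crooks}. Balancing such a term against a steady dissipation is
known from slow transitions between nonequilibrium steady states
\cite{sugie}. The appearance of $\sqrt{-L}$ through a harmonic extension
is classical, see \cite{st}. Proving a sharp inequality by excluding
nonconstant minimizers follows Rothaus \cite{rothaus}. Weissler's
logarithmic Sobolev inequality for the Poisson semigroup on the circle
\cite{weissler} suggested the leading term $2\sqrt\eps$ in
(\ref{eq:main}), although our proof does not use it.

The absence of back-action is an essential assumption. A device that
traps the particle, or a partition inserted beforehand, changes $L$.
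Freezing the measured variable amounts to $\eps=0$, where
(\ref{eq:main}) reduces to (\ref{eq:su}).

\section{Conclusion}

We have determined how much work beyond $kTI$ is needed to measure a
system that keeps fluctuating. For a particle in a box and for a
symmetric two-level system, the least work per unit of information is
exactly $kT(\sqrt{1+\eps}+\sqrt\eps)^2$ when $\eps\le1/8$. This value is
approached by weak measurements of the slowest mode. The cost of a
prescribed measurement is given by (\ref{eq:twoexact}) for the two-level
system, and to leading order by (\ref{eq:limit}) and (\ref{eq:root}) in
general.

A device with $\eps>1/8$ also meets the restriction for $\eps=1/8$, so
for these two systems it needs at least $2kTI$. We have not determined
the optimal factor in that range.

\begin{thebibliography}{99}

\bibitem{szilard} L.~Szilard, Z.~Phys. {\bf 53}, 840 (1929).

\bibitem{su08} T.~Sagawa and M.~Ueda, Phys. Rev. Lett. {\bf 100}, 080403
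(2008).

\bibitem{su09} T.~Sagawa and M.~Ueda, Phys. Rev. Lett. {\bf 102}, 250602
(2009).

\bibitem{gk} L.~Granger and H.~Kantz, \emph{The thermodynamic cost of
measurements}, arXiv:1112.0462 (2011).

\bibitem{nagase} R.~Nagase and T.~Sagawa, Phys. Rev. Res. {\bf 6},
033239 (2024), arXiv:2307.16757.

\bibitem{kamijima} T.~Kamijima, A.~Takatsu, K.~Funo, and T.~Sagawa,
\emph{Optimal finite-time Maxwell's demons in Langevin systems},
arXiv:2410.11603 (2024).

\bibitem{final} \emph{Optimizing optimal transport: Role of final
distributions in finite-time thermodynamics}, arXiv:2509.11314 (2025).

\bibitem{he} J.~M.~Horowitz and M.~Esposito, Phys. Rev. X {\bf 4},
031015 (2014).

\bibitem{evdb} M.~Esposito and C.~Van den Broeck, Europhys. Lett.
{\bf 95}, 40004 (2011).

\bibitem{st} P.~R.~Stinga and J.~L.~Torrea, Comm. Partial Differential
Equations {\bf 35}, 2092 (2010).

\bibitem{landauer} R.~Landauer, IBM J. Res. Dev. {\bf 5}, 183 (1961).

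\bibitem{bennett} C.~H.~Bennett, Int. J. Theor. Phys. {\bf 21}, 905
(1982).

\bibitem{still} S.~Still, D.~A.~Sivak, A.~J.~Bell, and G.~E.~Crooks,
Phys. Rev. Lett. {\bf 109}, 120604 (2012).

\bibitem{bhs} A.~C.~Barato, D.~Hartich, and U.~Seifert, New J. Phys.
{\bf 16}, 103024 (2014).

\bibitem{crooks} G.~E.~Crooks, Phys. Rev. Lett. {\bf 99}, 100602 (2007).

\bibitem{sugie} K.~Sugie, D.~Loutchko, and T.~J.~Kobayashi,
\emph{Optimal driving between nonequilibrium steady states under a
dissipation budget}, arXiv:2611.14891 (2026).

\bibitem{rothaus} O.~S.~Rothaus, J. Funct. Anal. {\bf 39}, 42 (1980).

\bibitem{weissler} F.~B.~Weissler, J. Funct. Anal. {\bf 37}, 218 (1980).

\end{thebibliography}
\end{document}
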